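# An elementary proof of the toral rank conjecture for Kähler and co-Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazzoni, Lupton and Oprea proved that if an $r$-torus acts continuously and almost freely on a compact co-Kähler manifold $M$, then $\dim H^*(M;\mathbb Q)\ge 2^r$. We prove this, together with the Kähler case, from two short lemmas. The first is one application of the Leibniz rule. The second says that a line bundle descends along a $p$-sheeted covering, so that its Chern number is divisible by $p$. The proof of the inequality uses no equivariant cohomology, spectral sequence, localization theorem or structure theory of co-Kähler manifolds. We also determine the best possible lower bound for each dimension and rank.

## 1. Introduction

Manifolds are compact, connected and without boundary. (A torus preserves components, so connectedness is no restriction for the inequality.) Actions are only assumed to be **continuous**, and need not preserve any geometric structure. An action is *almost free* if all its stabilizers are finite.

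An *almost contact metric structure* on $M^{2n+1}$ consists of an endomorphism $J$ of $TM$, a vector field $\xi$, a 1-form $\eta$ and a Riemannian metric $g$ such that
$$J^2=-\mathrm{Id}+\eta\otimes\xi,\qquad \eta(\xi)=1,\qquad g(JX,JY)=g(X,Y)-\eta(X)\eta(Y).$$
By linear algebra, $J\xi=0$, $\eta\circ J=0$ and $\eta=g(\xi,\cdot)$; see [CDY, §3.1]. The structure is *co-Kähler* if $J$ is parallel.

**Theorem 1.** *Let a torus $T=T^r$ act almost freely on a Kähler or co-Kähler manifold $M$.*

*(a) An orbit map $T\to M$ is injective on $H_1(\,\cdot\,;\mathbb Q)$ and induces a surjection $H^*(M;\mathbb Q)\to H^*(T;\mathbb Q)$. In particular,*
$$\dim H^*(M;\mathbb Q)\ge 2^r .$$

*(b) As graded algebras, $H^*(M;\mathbb Q)\cong H^*(M_T;\mathbb Q)\otimes H^*(T;\mathbb Q)$, where $M_T=ET\times_TM$.*

The inequality is Halperin's toral rank conjecture [Hal] for these manifolds. The co-Kähler case of Theorem 1 is the main theorem of Bazzoni, Lupton and Oprea [BLO, Corollary 3.6], with the stronger conclusions that their Theorem 3.4 gives for such manifolds.

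### Previous proofs

Allday and Puppe [AP] proved the conjecture for cohomologically Kähler spaces. Lupton and Oprea [LO], and independently Allday [Al, §1.6], extended it to cohomologically symplectic spaces of Lefschetz type. I know of three routes to the co-Kähler case.

1. The proof in [BLO] starts from the structure theorems of Li [Li] and Bazzoni–Oprea [BO]. Using hard Lefschetz and a theorem of Blanchard [Bl], it verifies a condition on derivations of $H^*(M)$ called Property B. It then treats spaces with Property B by the Serre spectral sequence and Borel's fixed point theorem.

2. The shortest route combines the standard fact that $M\times S^1$ is Kähler with the argument for spaces of Lefschetz type. Suppose that a circle acts almost freely with rationally null-homologous orbits. The Lefschetz property shows that the Kähler class, and hence its top power, survives in the spectral sequence of the Borel fibration. On the other hand, Hsiang's theorem says that the equivariant cohomology is finite dimensional. A second spectral sequence then shows that it vanishes in that degree, a contradiction. Zoller [Z, §2] gives a concise account of the topological part.

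3. Mundet i Riera [M, Corollary 1.3] proves the analogous inequality for free actions of $(\mathbb Z/k)^r$, with $k$ large, on a class of manifolds that includes the co-Kähler ones. Restricting to the $p$-torsion of $T$ gives the inequality for tori. This more general result needs a considerably longer proof, based on abelian covers and their spectral sequences.

### What is new

The contribution is a proof of Theorem 1 in which an explicit construction with one line bundle (Lemma 3) replaces all the transformation group theory of route 2. The Kähler case is proved along the way, not quoted, and Property B is not needed.

| Step | Route 2 | This paper |
|---|---|---|
| Descend a degree two class | Borel fibration and its spectral sequence | take the $p$-th root of a function |
| Use the absence of fixed points | Hsiang's finiteness theorem | take a convergent subsequence |
| Reach a contradiction | formal dimension of the Borel construction | a $p$-sheeted covering has degree $p$ |

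Several ingredients have predecessors. The operator $D$ below is the one behind the $\lambda$-invariant of [LO]. Lemma 2 is the degree two case of Blanchard's argument, written with a harmonic form in the manner of Frankel [F]. The *statement* of Lemma 3 is known from [LO] and [Al]. Lifting group actions to line bundles is a classical technique [HY]. Large primes and descent to a finite quotient are used for this problem in [M]. The point here is that when the finite group lies in a circle, the circle supplies the homotopy that makes descent immediate.

In Section 4 we also sharpen the inequality to an optimal one (Theorem 4), which I have not found in the literature.

Besides basic singular and de Rham cohomology, the proof of Theorem 1(a) uses two textbook results.

* **Harmonic 1-forms.** Every class in $H^1(N;\mathbb R)$ of a compact Riemannian manifold has a harmonic representative, and harmonic forms are closed. On 1-forms the Laplacian is $\Delta=\nabla^*\nabla+\mathrm{Ric}$.
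* **Line bundles.** The first Chern class is a natural bijection from isomorphism classes of continuous complex line bundles on a manifold $N$ to $H^2(N;\mathbb Z)$.

Part (b) follows from (a) by the Leray–Hirsch theorem.

## 2. Two lemmas on circle actions

Write $S^1=\mathbb R/\mathbb Z$, and let $\sigma$ be the standard generator of $H^1(S^1;\mathbb Z)$. Let $a\colon S^1\times N\to N$ be an action. With integer or real coefficients, the Künneth formula defines an operator $D\colon H^k(N)\to H^{k-1}(N)$ by
$$a^*c=1\times c+\sigma\times Dc .$$
Since $a^*$ is multiplicative and $\sigma^2=0$, we have the Leibniz rule
$$D(cc')=(Dc)\,c'+(-1)^{\deg c}\,c\,Dc'.$$
If $\deg c=1$, restriction to $S^1\times\{x\}$ shows that the number $Dc$ is the value of $c$ on the orbit loop $t\mapsto t\cdot x$.

**Lemma 2.** *Let $S^1$ act on a Kähler manifold $N$ of real dimension $2m$, with Kähler form $\Omega$. If an orbit loop is zero in $H_1(N;\mathbb Q)$, then $D[\Omega]=0$.*

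*Proof.* Let $I$ be the complex structure. Let $\beta$ be the harmonic 1-form representing $D[\Omega]$, and put $\beta'=-\beta\circ I$.

The form $\beta'$ is harmonic, hence closed, because $I$ commutes with $\Delta=\nabla^*\nabla+\mathrm{Ric}$. To recall why, $I$ is parallel, so it commutes with $\nabla^*\nabla$ and with the curvature operators $R(X,Y)$. Pair symmetry gives $R(IX,IY)=R(X,Y)$. Hence, for an orthonormal basis $(e_i)$,
$$I\,\mathrm{Ric}\,X=\sum_i R(X,e_i)Ie_i=\sum_i R(IX,Ie_i)Ie_i=\mathrm{Ric}\,IX.$$

By hypothesis $D$ vanishes on $H^1(N;\mathbb R)$, so $D[\beta']=0$. The class $[\beta'][\Omega]^m$ is zero because it has degree $2m+1$. Therefore
$$0=D\big([\beta'][\Omega]^m\big)=\big[m\,\beta\wedge\beta'\wedge\Omega^{m-1}\big]=\big[\,|\beta|^2\,\Omega^m\big].$$
The last equality holds pointwise, as one sees in a unitary coframe in which $\Omega=\sum_j dx_j\wedge dy_j$, $\beta=|\beta|\,dx_1$ and $\beta'=|\beta|\,dy_1$. Integrating over $N$ gives $\beta=0$. ∎

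**Lemma 3.** *Let $S^1$ act on an oriented manifold $N$ of dimension $2m$. If some $w\in H^2(N;\mathbb R)$ satisfies $Dw=0$ and $w^m\ne0$, then the action has a fixed point.*

*Proof.* Since $D$ is defined over $\mathbb Z$, rational classes are dense in its kernel. Perturb $w$ within the kernel and clear denominators. As $H^1(N;\mathbb Z)$ is torsion free, we obtain $u\in H^2(N;\mathbb Z)$ with
$$Du=0,\qquad d:=\langle u^m,[N]\rangle\neq0 .$$

Let $L$ be a line bundle with $c_1(L)=u$. The equation $a^*u=1\times u$ says that $\mathrm{pr}_N^*L\cong a^*L$. Such an isomorphism is a continuous family of fibrewise linear isomorphisms
$$A_t\colon L\to L\qquad(t\in\mathbb R/\mathbb Z),$$
with $A_t$ covering $x\mapsto t\cdot x$. Replacing $A_t$ by $A_tA_0^{-1}$, we may assume that $A_0=A_1=\mathrm{id}$. The family need not be an action.

Fix a prime $p$, and let $G_p\subset S^1$ be the subgroup generated by $\tau=1/p$.

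*Step 1: the action of $G_p$ lifts to $L$.* For $0\le t\le1$, the map $A_t^{-1}(A_{t/p})^p$ covers the identity of $N$. It is therefore multiplication by a function $h_t\colon N\to\mathbb C^*$. Since $h_0=1$, the function $h_1$ is null-homotopic and has a continuous logarithm $\varphi$. Thus
$$(A_\tau)^p=e^{\varphi}.$$
The map $A_\tau$ commutes with its own $p$-th power, so $e^{\varphi(\tau\cdot x)}=e^{\varphi(x)}$. By connectedness, $\varphi(\tau\cdot x)-\varphi(x)$ is constant, and summing over the $G_p$-translates of $x$ shows that the constant is zero. Hence multiplication by $e^{-\varphi/p}$ commutes with $A_\tau$, and
$$\big(e^{-\varphi/p}A_\tau\big)^p=\mathrm{id}.$$
So $e^{-\varphi/p}A_\tau$ generates the required lift.

*Step 2: if $p\nmid d$, then $G_p$ has a fixed point $x_p$.* Otherwise $G_p$ acts freely, since $p$ is prime. It preserves the orientation, since it lies in $S^1$. So $\pi\colon N\to Q=N/G_p$ is a covering of degree $p$ between oriented topological manifolds. By Step 1, $L$ is the pullback of the line bundle $L/G_p$ on $Q$. With $v=c_1(L/G_p)$, we get
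$$d=\langle\pi^*v^m,[N]\rangle=p\,\langle v^m,[Q]\rangle\in p\mathbb Z,$$
a contradiction.

*Step 3: let $p\to\infty$.* Along a subsequence of the primes not dividing $d$, the points $x_p$ converge to some $x\in N$. Given $t\in S^1$, choose $t_p\in G_p$ with $t_p\to t$. Then
$$t\cdot x=\lim t_p\cdot x_p=\lim x_p=x. \qquad ∎$$

## 3. Proof of Theorem 1

**(a)** If $M$ is Kähler, put $N=M$. If $M$ is co-Kähler, put $N=M\times S^1$ with the product metric, and let $T$ act on the first factor only.

This product is Kähler. Indeed, the projection $\eta\otimes\xi=J^2+\mathrm{Id}$ is parallel, so the unit field $\xi$ spanning its image is parallel, and so is $\eta$. Let $\partial_\theta$ be the unit field on the circle, and set
$$I(X+s\,\partial_\theta)=JX-s\,\xi+\eta(X)\,\partial_\theta .$$
Then $I$ is parallel. It equals $J$ on $\ker\eta\subset TM$, and it is a quarter turn on the orthogonal plane spanned by $\xi$ and $\partial_\theta$. So $I$ is orthogonal and $I^2=-\mathrm{Id}$, as required.

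Suppose that $H_1(T;\mathbb Q)\to H_1(M;\mathbb Q)$ is not injective. Its kernel then contains a nonzero integral class, which is represented by a nontrivial homomorphism $\gamma\colon S^1\to T$. The circle acts on $N$ through $\gamma$, with orbit loops that vanish in $H_1(N;\mathbb Q)$. By Lemma 2, $D[\Omega]=0$. Since the top power of $[\Omega]$ is nonzero, Lemma 3 gives a point fixed by the infinite group $\gamma(S^1)$. This contradicts almost freeness.

So the orbit map is injective on $H_1$. Dually, $H^1(M;\mathbb Q)\to H^1(T;\mathbb Q)$ is onto. The algebra $H^*(T;\mathbb Q)$ is generated in degree one, so $H^*(M;\mathbb Q)\to H^*(T;\mathbb Q)$ is onto, and $\dim H^*(M;\mathbb Q)\ge2^r$.

**(b)** Choose $y_1,\dots,y_r\in H^1(M;\mathbb Q)$ restricting to a basis of $H^1(T;\mathbb Q)$. Consider the principal $T$-bundle $ET\times M\to M_T$. Under the homotopy equivalence $ET\times M\to M$, the inclusion of a fibre becomes an orbit map. So the square-free monomials in the $y_i$ restrict to a basis of the cohomology of each fibre. By the Leray–Hirsch theorem [Hat, Theorem 4D.1], pullback and cup product give a linear isomorphism
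$$H^*(M_T;\mathbb Q)\otimes\Lambda(y_1,\dots,y_r)\longrightarrow H^*(M;\mathbb Q).$$
It is a map of algebras by graded commutativity. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

### The rank bound of Bazzoni, Lupton and Oprea

We can also recover [BLO, Corollary 3.7]. Suppose that $M=(K\times S^1)/G$, where the finite cyclic group $G$ acts diagonally, and freely by translations on $S^1$. The classes $y_i$ above pull back to $k_i+c_i\sigma$, with $k_i\in H^1(K;\mathbb Q)^G$ and $c_i\in\mathbb Q$. After a change of basis, $c_i=0$ for $i<r$. Pullback along a finite covering is injective on rational cohomology, so $k_1\cdots k_{r-1}\ne0$. Thus $H^1(K;\mathbb Q)^G$ contains $r-1$ classes that generate an exterior algebra, which is the assertion of that corollary.

### The optimal inequality

**Theorem 4.** *Let $T^r$ act almost freely on $M$.*

*(i) If $M$ is Kähler of real dimension $2m$ and $s=\lceil r/2\rceil$, then*
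$$\dim H^*(M;\mathbb Q)\ge 4^{s}(m-s+1).$$

*(ii) If $M$ is co-Kähler of dimension $2n+1$ and $k=\lfloor r/2\rfloor$, then*
$$\dim H^*(M;\mathbb Q)\ge 2^{2k+1}(n-k+1).$$

*Both bounds are attained in every dimension, for every $r\le\dim M$.*

*Proof.* (i) Use real coefficients. By Theorem 1(b), $H^*(M)=B\otimes\Lambda(y_1,\dots,y_r)$ for a graded subalgebra $B$, which must vanish above degree $2m-r$. Write $[\Omega]=b+\nu$, where $b\in B^2$ and $\nu$ is a sum of products of two classes of degree one. Expanding $(b+\nu)^m\neq0$, we find $j\le m$ and $z_1,\dots,z_{2j}\in H^1(M)$ with
$$z_1\cdots z_{2j}\,b^{m-j}\ne0. \tag{$*$}$$
In particular $b^{m-j}\neq0$. So $2(m-j)\le 2m-r$, that is, $j\ge s$.

For $S\subseteq\{1,\dots,2j\}$, let $z_S$ be the ordered product of the $z_l$ with $l\in S$. We claim that the classes $z_Sb^i$ with $0\le i\le m-j$ are linearly independent. Suppose there is a nontrivial relation, which we may take to be homogeneous. Choose a term $z_Sb^i$ occurring in it with $|S|$ minimal, and multiply the relation by $z_{S^c}$. Every term $z_{S'}b^{i'}$ with $S'\not\subseteq S$ is killed. If $S'\subseteq S$, then $S'=S$ by minimality and $i'=i$ by homogeneity. Hence $z_1\cdots z_{2j}\,b^i=0$, contradicting $(*)$.

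Therefore $\dim H^*(M)\ge4^j(m-j+1)$. This expression increases with the integer $j$ on $0\le j\le m$, which proves (i).

(ii) The torus $T^r\times S^1$ acts almost freely on the Kähler manifold $M\times S^1$. Apply (i) with $m=n+1$ and $s=\lceil (r+1)/2\rceil=k+1$. This gives
$$2\dim H^*(M;\mathbb Q)\ge4^{k+1}(n-k+1).$$

Equality holds in (i) for $T^{2s}\times\mathbb{CP}^{m-s}$, and in (ii) for $T^{2k+1}\times\mathbb{CP}^{n-k}$. In each case $T^r$ acts freely by translations of the torus factor. ∎
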